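# A short proof that solid locally analytic representations are quasi-coherent distribution modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodrigues Jacinto and Rodríguez Camargo proved that the solid locally analytic representations of a compact $p$-adic Lie group are equivalent to the quasi-coherent modules over its distribution algebra. We give a short proof from the definitions. Overconvergent functions give bimodules that behave like cutoff functions, and the equivalence follows from these formally. The only estimates needed are the Poincaré lemma on a polydisc and the convergence of the Taylor series of the Dirac measure.

## 1. The theorem

### 1.1. Setting

Let $L/\mathbb Q_p$ be finite. Let $G$ be a compact $L$-analytic group of dimension $d$, with Lie algebra $\mathfrak g$. Tensor products and limits of modules are solid and derived, with the set-theoretic conventions of [RR2]. The letters $h,k,s,t$ denote positive rationals, and $r\in(0,\infty]$.

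As in [RR2, §2.1], fix a small $G$-stable Lie lattice in $\mathfrak g$. It defines affinoid groups $\mathbb G_h$, which are closed polydiscs of radius $p^{-h}$ centred at the identity. The groups $G_h=\mathbb G_h(L)$ form a basis of open normal subgroups of $G$. The rigid groups
$$\mathbb G^{(h)}=\bigsqcup_{g\in G/G_h}g\,\mathbb G_h,\qquad \mathbb G^{(h^+)}=\bigcup_{s>h}\mathbb G^{(s)}$$
are finite disjoint unions of closed and open polydiscs respectively. Writing $'$ for the strong dual, put
$$A_h=\mathcal O(\mathbb G^{(h)}),\qquad C_r=\varinjlim_{h<r}A_h,\qquad D=C_\infty',\qquad D_h=\mathcal O(\mathbb G^{(h^+)})'=\varinjlim_{s>h}A_s'.$$
In the notation of [RR2], $C_\infty=C^{la}(G,L)$, $D=\mathcal D^{la}(G,L)$ and $D_h=\mathcal D^h(G,L)$.

**Coefficients.** Let $\mathcal K=(K,K^+)$ be any complete non-archimedean extension of $L$. Let $\mathcal S$ and $\mathcal V$ be the derived $\infty$-categories of $L_\square$-modules and $\mathcal K_\square$-modules. Then $\mathcal S$ acts on $\mathcal V$ by base change. For an algebra $R$ in $\mathcal S$, write $\operatorname{Mod}(R)$ for the left $R$-modules in $\mathcal V$. Thus $\operatorname{Mod}(D)=\operatorname{Mod}_{\mathcal K_\square}(\mathcal D^{la}(G,K))$, and $C_\infty\otimes W=C^{la}(G,W)$.

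**Analytic vectors.** Put $H(X)=R\underline{\operatorname{Hom}}_D(L,X)$. For a $D$-module $W$, the object $C_r\otimes W$ has two commuting actions of $D$. In terms of functions they are the *diagonal action* $f\mapsto g f(g^{-1}\,\cdot\,)$ and *right translation* $f\mapsto f(\,\cdot\,g)$. Define
$$\Gamma_rW=H(C_r\otimes W),$$
where $H$ is taken for the diagonal action and $D$ acts on the result by right translation.

Let $\epsilon:\Gamma_rW\to C_r\otimes W\to W$ be the canonical map followed by evaluation at $1$. It is $D$-linear, since both arrows are linear when $D$ acts on the middle term through both actions at once. By definition, $W^{Rla}=\Gamma_\infty W$, and $\operatorname{Rep}^{la}(G)\subset\operatorname{Mod}(D)$ is the full subcategory on which $\epsilon:W^{Rla}\to W$ is invertible.

**Quasi-coherent modules.** Put $\mathcal Q=\varprojlim_h\operatorname{Mod}(D_h)$, the limit along base change. The functor $j^*W=(D_h\otimes_DW)_h$ has right adjoint $j_*V=\varprojlim_hV_h$, because
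$$\operatorname{Map}(j^*W,V)=\varprojlim_h\operatorname{Map}_D(W,V_h).$$

**Theorem 1** ([RR2, Theorem B], in the full form of [RR2, §4.1]).

1. The functor $(-)^{Rla}$ is right adjoint to the inclusion $\operatorname{Rep}^{la}(G)\subset\operatorname{Mod}(D)$.
2. The functor $j_*$ is fully faithful. Its essential image consists of the $W$ with $W\xrightarrow{\sim}\varprojlim_h D_h\otimes_DW$.
3. The functor $j_!V=(\varprojlim_hV_h)^{Rla}$ is a fully faithful left adjoint of $j^*$, and $j_!j^*W\simeq W^{Rla}$. The functors $j_!$ and $j^*$ give inverse equivalences
$$\mathcal Q\simeq\operatorname{Rep}^{la}(G).$$

### 1.2. Previous work

Schneider and Teitelbaum [ST03] proved the anti-equivalence between admissible representations and coadmissible modules. Theorem 1, which generalizes it, is due to Rodrigues Jacinto and Rodríguez Camargo. Later papers treat Cartier duality for locally analytic $\mathbb Z_p$-lattices [RC] and extend other parts of the theory to mixed characteristic [Po, Hau]. To my knowledge, [RR2] contains the only proof of Theorem 1 for general $G$. That proof has three layers.

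- **(i)** The idempotence of $D\to D_h$. This is deduced from Lazard's resolution and Kohlhaase's extension of it. It is then transferred from $\mathbb Q_p$ to $L$ by Koszul complexes over completed enveloping algebras (§2.2).
- **(ii)** A theory of analytic vectors, including their description by $R\underline{\operatorname{Hom}}_D(D_h,-)$, which builds on [RR1] (§§3.2–3.3).
- **(iii)** Equivariant trace-class factorizations, followed by three comparisons of pro-systems and ind-systems (§4.1).

### 1.3. What is new

The new ingredient is Proposition 3 below. At every radius $r$, finite or not, $\Gamma_r$ is tensor product with a bimodule that is a *two-sided unit* for modules of level less than $r$. We check one side by a change of variables. The other side follows because a left unit equals a right unit.

This proposition replaces layers (ii) and (iii). We need no trace-class formalism, no pro- or ind-isomorphisms, and no Hom out of $D_h$. Layer (i) is replaced by the Poincaré lemma, applied directly over $L$. No result of [RR2] is used. The outside inputs are the general facts listed in §3 and the standard criterion for a localization.

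Several ideas are borrowed, and are reproved here.

- The de Rham resolution of the smooth distributions, and its self-duality, come from [ST05, §3]. See [AS] for such resolutions at finite radius.
- The splitting by Haar measure, the computation of $H(D)$, the tensor formula for $(-)^{Rla}$, the Hopf-algebra criterion for idempotence and the change of variables all appear in [RR2].
- The formal argument is modelled on the equivalence between torsion and complete modules [DG], and on the description of open subsets by idempotents in [CS].
- An algebraic precedent for the two-sided unit is the rational part of the dual of a co-Frobenius Hopf algebra [DNR].

## 2. The theorem follows from two propositions

A left or right $D$-module in $\mathcal S$ has **level $h$** if it is the restriction of a $D_h$-module. It has **level $<r$** if it is a colimit of modules of levels $h<r$.

**Proposition 2** (idempotence). *The multiplication map $D_h\otimes_DD_h\to D_h$ is an isomorphism.*

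**Proposition 3** (cutoffs). *For each $r$ there is a map of $D$-bimodules $\epsilon:E_r\to D$ in $\mathcal S$ with the following properties.*

- **(a)** *The map $\Gamma_rW\to W$ is naturally identified with $E_r\otimes_DW\to W$.*
- **(b)** *$E_r$ has level $<r$ as a left module and as a right module.*
- **(c)** *$E_r\otimes_DM\to M$ is invertible for every left module $M$ of level $<r$.*
- **(d)** *$N\otimes_DE_r\to N$ is invertible for every right module $N$ of level $<r$.*

For $G=\mathbb Z_p$, the algebra $D$ is the ring of functions on the open unit disc. One can then picture $E_r$ as the compactly supported cohomology of an open subdisc.

**Proof of Theorem 1.**

*Step 1: $\Gamma_r$ is a right adjoint.* By (b), (c) and (d), both maps $\epsilon\otimes1,\ 1\otimes\epsilon:E_r\otimes_DE_r\to E_r$ are invertible. So both natural maps $\Gamma_r\Gamma_r\to\Gamma_r$ are invertible. By the dual of [Lu, Proposition 5.2.7.4], this says that $\Gamma_r$ is right adjoint to the inclusion of
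$$\mathcal R_r=\{W\in\operatorname{Mod}(D):\ \Gamma_rW\xrightarrow{\sim}W\}.$$
The case $r=\infty$ is (1).

*Step 2: for a morphism $\phi$ in $\operatorname{Mod}(D)$,*
$$\Gamma_r\phi\text{ is invertible}\iff D_h\otimes_D\phi\text{ is invertible for all }h<r.\tag{$*$}$$
The implication $\Rightarrow$ holds because $D_h\otimes_DE_r\simeq D_h$, by (d). Conversely, if $D_h\otimes_D\phi$ is invertible, then so is $N\otimes_D\phi=N\otimes_{D_h}(D_h\otimes_D\phi)$ for every right module $N$ of level $h$. By (b), $E_r$ is a colimit of such modules with $h<r$.

*Step 3: $j^*j_*\simeq\mathrm{id}$.* Let $V\in\mathcal Q$, fix $h$, and choose $s>h$. For $k\ge s$, Proposition 2 gives
$$D_s\otimes_DV_k\simeq D_s\otimes_{D_k}V_k\simeq V_s.$$
So $V_k\to V_s$ becomes invertible after base change to $D_s$, and hence after base change to any smaller level. By $(*)$, it is inverted by $\Gamma_s$.

The right adjoint $\Gamma_s:\operatorname{Mod}(D)\to\mathcal R_s$ preserves limits, so it also inverts $\varprojlim_kV_k\to V_s$. Applying $(*)$ again gives
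$$D_h\otimes_D\varprojlim_kV_k\ \xrightarrow{\sim}\ D_h\otimes_DV_s\simeq V_h.$$
Thus the counit $j^*j_*V\to V$ is invertible. So $j_*$ is fully faithful, and its essential image is where the unit is invertible. This is (2).

*Step 4: conclusion.* By Step 3, $j^*$ inverts the unit $W\to j_*j^*W$. By $(*)$, so does $\Gamma_\infty$. That is,
$$W^{Rla}\simeq j_!j^*W.$$
By (d) we have $j^*\Gamma_\infty\simeq j^*$, and therefore
$$j^*j_!V\simeq j^*j_*V\simeq V.$$
So $j_!$ and $j^*$ are inverse equivalences between $\mathcal Q$ and $\operatorname{Rep}^{la}(G)$. Finally, $j_!:\mathcal Q\to\operatorname{Mod}(D)$ is this equivalence followed by the inclusion. It is therefore fully faithful, with right adjoint $j^*\Gamma_\infty\simeq j^*$. ∎

It remains to prove the two propositions.

## 3. Standard facts

**(F1) Functional analysis.** Fréchet spaces over $L$ embed fully faithfully and exactly into solid $L$-vector spaces. They are flat, and on them the solid tensor product is the completed projective tensor product. The colimits and duals in §1.1 agree with the solid colimits and the underived solid duals. See [RR1, §3].

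An exact sequence of spaces of compact type has an exact dual sequence of Fréchet spaces. This follows from the open mapping and Hahn–Banach theorems; see [ST02, §1].

**(F2) Distributions.** The maps $D\to D_h$ are maps of cocommutative Hopf algebras. We write $S$ for the antipode and $\sum a_{(1)}\otimes a_{(2)}$ for the coproduct. The translation actions on $A_h$ extend to the Banach convolution algebra $A_h'$, and hence to $D_h$.

The Dirac measures $\delta_g$, also written $g$, span a dense subspace of $D$. So a continuous $G$-equivariant map of Fréchet $D$-modules is $D$-linear. See [ST02, §§2–3] and [Em, §5].

**(F3) The Chevalley–Eilenberg complex is self-dual** [Haz]. Up to signs, the identifications $\bigwedge^i\mathfrak g^*=\bigwedge^{d-i}\mathfrak g\otimes\bigwedge^d\mathfrak g^*$ turn the cochain complex of a $\mathfrak g$-module $X$ into the chain complex of $\bigwedge^d\mathfrak g^*\otimes X$:
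$$R\Gamma(\mathfrak g,X)\simeq L\otimes_{U(\mathfrak g)}\big(\textstyle\bigwedge^d\mathfrak g^*\otimes X\big)[-d].$$
This is an identity of explicit finite complexes, so it holds for solid $X$.

We also use the tensor identity for Hopf algebras.

**Lemma 4.** *Let $R$ be $D$ or $D_h$, and let $X$ be a left $R$-module in degree $0$. Give $X\otimes R$ the diagonal left action and the right action by multiplication on $R$. Then $X\otimes R$ is the free left module on $X\otimes1$. Hence, for a one-dimensional right module $N$,*
$$N\otimes_R(X\otimes R)\simeq N\otimes X,\qquad\text{with right action}\quad (n\otimes x)a=\sum na_{(2)}\otimes S(a_{(1)})x.$$

*Proof.* The left-linear map $R\otimes X\to X\otimes R$ given by $a\otimes x\mapsto\sum a_{(1)}x\otimes a_{(2)}$ has inverse $x\otimes a\mapsto\sum a_{(2)}\otimes S(a_{(1)})x$. The formula for the inverse gives the right action. ∎

## 4. The trivial module

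Call a pair $s<t$ **close** if $G_s=G_t$. Then $\mathbb G^{(t)}$ is obtained by shrinking each polydisc of $\mathbb G^{(s)}$ about its centre. Since $L$ is discretely valued, every open interval contains a close pair.

Let
$$P=D\otimes_{U(\mathfrak g)}L=D\otimes\textstyle\bigwedge^\bullet\mathfrak g.$$
This is a finite complex of finite free $D$-modules, and $R\underline{\operatorname{Hom}}_D(P,X)=R\Gamma(\mathfrak g,X)$. Let $D^{sm}=\varprojlim_hL[G/G_h]$. Let $\pi_h$ be the finite group of components of $\mathbb G^{(h^+)}$. We let $D$ act on $C_r$ by left translation.

**Lemma 5** (Poincaré lemma). *The complex $R\Gamma(\mathfrak g,C_r)$ is the space of locally constant functions in $C_r$, placed in degree $0$. Moreover $D_h\otimes_DP\simeq L[\pi_h]$ and $P\simeq D^{sm}$.*

*Proof.* Trivialize differential forms by invariant forms. Then $R\Gamma(\mathfrak g,C_r)$ is the de Rham complex $\varinjlim_{h<r}\Omega^\bullet(\mathbb G^{(h)})$. Likewise $D_h\otimes_DP$ is the dual of $\Omega^\bullet(\mathbb G^{(h^+)})$, and $P$ is the dual of the de Rham complex of $C_\infty$.

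On a polydisc, let $\theta=\sum T_i\,\partial/\partial T_i$ be the Euler field, and give $T_i$ and $dT_i$ weight $1$. Send a form $\eta$ of weight $m>0$ to $\iota_\theta\eta/m$, and send constants to $0$. By Cartan's formula, this is a homotopy between the identity and the projection onto constants. Since $|1/m|\le m$, it is continuous from any closed polydisc to any strictly smaller concentric one.

Apply this to close pairs $s<t<r$, with $s$ tending to $r$, and pass to the colimit. This proves the first assertion.

On an open polydisc the homotopy is a continuous operator. So $\Omega^\bullet(\mathbb G^{(h^+)})$ is homotopy equivalent to $L^{\pi_h}$, and dualizing gives the second assertion.

For $r=\infty$, the first assertion is a resolution of the locally constant functions on $G$ by spaces of compact type. Its dual is exact by (F1), which gives $P\simeq D^{sm}$. ∎

Applying the antipode, we also get $L\otimes_{U(\mathfrak g)}D\simeq D^{sm}$. Let $\lambda=\det\operatorname{Ad}$. This is a rigid analytic character of each $\mathbb G^{(h)}$, hence a unit of each $A_h$. Let $L_\lambda$ be the one-dimensional right module on which $g$ acts by $\lambda(g)$.

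**Lemma 6.**

1. *$H(C_r)=L$, the constant functions, and $L\otimes_DD_h\simeq L$.*
2. *$H(X)\simeq L_\lambda\otimes_DX[-d]$, naturally in $D$-modules $X$ in $\mathcal S$ or $\mathcal V$.*

*Proof.* The Haar measure $\mu\in D^{sm}$ of mass $1$ splits the augmentation $P\simeq D^{sm}\to L$. So **$L$ is a retract of $P$** as a $D$-module.

(1) By Lemma 5, the retract $H(C_r)$ of $R\Gamma(\mathfrak g,C_r)$ lies in degree $0$. It therefore consists of the invariant functions, which are the constants.

Similarly, the retract $D_h\otimes_DL$ of $D_h\otimes_DP\simeq L[\pi_h]$ lies in degree $0$. It is a quotient of $L[\pi_h]$ in which all Dirac measures agree, and the counit maps it onto $L$. So it is $L$. Now apply the antipode.

(2) Since $L$ is a retract of a finite complex of finite free modules, the map $H(D)\otimes_DX\to H(X)$ is invertible. It remains to compute the right module $H(D)$.

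Let $e$ span $\bigwedge^d\mathfrak g^*$, and give $Y=\bigwedge^d\mathfrak g^*\otimes D$ the diagonal action. By Lemma 4, $\varphi(a)=a\cdot(e\otimes1)$ is an isomorphism of left modules $D\to Y$. As $\varphi(g)=\lambda(g)^{-1}e\otimes g$, it satisfies $\varphi(a)g=\lambda(g)\varphi(ag)$. By (F3),
$$R\underline{\operatorname{Hom}}_D(P,D)\simeq L\otimes_{U(\mathfrak g)}Y[-d]\simeq D^{sm}[-d].$$
So $H(D)=\Omega[-d]$, where $\Omega$ is a direct summand of $D^{sm}$, embedded by composition with the augmentation $P\to L$.

The $D$-linear automorphisms $a\otimes\xi\mapsto ag\otimes\operatorname{Ad}(g^{-1})\xi$ of $P$ preserve the augmentation, so they fix $\Omega$ pointwise. On the top cochains $Y$ they induce the diagonal action, and hence on $D^{sm}$ they induce left multiplication. Thus $\Omega$ lies in the invariant line $L\mu$, and is a direct summand of it.

We have $\Omega\ne0$, because $H(D)\otimes_DL=H(L)\ne0$. So $\Omega=L\mu$. The relations $\varphi(a)g=\lambda(g)\varphi(ag)$ and $\mu g=\mu$ show that $\Omega\simeq L_\lambda$ as a right module. ∎

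## 5. Proofs of the two propositions

**Proof of Proposition 2.** Let $X$ be $D_h$ with the left action $a\cdot x=xS(a)$. Lemma 4 for $R=D$ gives $L\otimes_D(X\otimes D)\simeq D_h$ as right $D$-modules. Hence
$$D_h\otimes_DD_h\simeq L\otimes_D(X\otimes D_h)\simeq L\otimes_{D_h}(X\otimes D_h)\simeq D_h.$$
The second isomorphism uses $L\otimes_DD_h\simeq L$, and the third is Lemma 4 for $R=D_h$. The composite sends $x\otimes1$ to $x$. So $x\mapsto x\otimes1$ is invertible, and therefore so is its retraction, the multiplication map. ∎

**Proof of Proposition 3.** Define
$$E_r=\Gamma_rD=H(C_r\otimes D).$$
Right multiplication on $D$ makes $\epsilon:E_r\to D$ a map of bimodules.

*The tensor formula.* We have $C_r\otimes W=(C_r\otimes D)\otimes_DW$, compatibly with both actions and with evaluation at $1$. By Lemma 6(2), $H$ commutes with $-\otimes_DW$. This proves (a).

*The right level.* By Lemma 6(2), $E_r=\varinjlim_{h<r}H(A_h\otimes D)$. By Lemmas 6(2) and 4,
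$$H(A_h\otimes D)\simeq A_h[-d],\qquad\text{with right action}\quad(f\cdot g)(x)=\lambda(g)f(gx).$$
Multiplication by the unit $\lambda\in A_h$ turns this action into plain translation $f\mapsto f(g\,\cdot\,)$, which extends to $D_h$ by (F2). So $E_r$ has level $<r$ as a right module.

*$E_r$ is a left unit.* Tensor products commute with colimits, and $M=D_h\otimes_{D_h}M$ for $M$ of level $h$. So to prove (c), it suffices to show that
$$\epsilon:H(C_r\otimes D_h)\to D_h$$
is invertible in $\mathcal S$ for $h<r$.

By (F1), $C_r\otimes D_h$ is the filtered colimit, over $h<s<t<r$, of the Banach algebras $A_t\widehat\otimes A_s'$. These are algebras of functions $G\to A_s'$ under pointwise multiplication.

Choose a close pair $s<t$ in $(h,r)$. Let $e_i$ run over the monomials $T^\alpha$ on the components of $\mathbb G^{(s)}$, and let $e_i^*\in A_s'$ extract the corresponding Taylor coefficient. Then $\|e_i\|_{A_t}\|e_i^*\|_{A_s'}\le p^{-(t-s)|\alpha|}$. So the series
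$$u=\sum_ie_i\otimes e_i^*$$
converges in $A_t\widehat\otimes A_s'$. By Taylor's formula, $u(x)=\delta_x$. The element $u$ is a unit, whose inverse $x\mapsto\delta_{x^{-1}}$ is obtained by applying the inversion of $\mathbb G^{(t)}$.

Multiplication by $u$ is therefore an automorphism of $C_r\otimes D_h$. It commutes with evaluation at $1$, and
$$\delta_g\,(uf)(g^{-1}x)=u(x)\,f(g^{-1}x).$$
So it carries left translation on $C_r$ alone to the diagonal action. It is $D$-linear for these actions by (F2), applied on each sufficiently large Banach step. By Lemma 6, it identifies $\epsilon$ with the isomorphism
$$H(C_r)\otimes D_h=L\otimes D_h\longrightarrow D_h.$$
This proves (c).

*A left unit equals a right unit.* Use the antipode to exchange the two sides of $\epsilon:E_r\to D$. This gives a map of bimodules $\bar\epsilon:\bar E_r\to D$. The antipode extends to each $D_h$. So, by what we have proved, $\bar E_r$ has level $<r$ as a left module, and $N\otimes_D\bar E_r\xrightarrow{\sim}N$ for every right module $N$ of level $<r$.

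Take $N=E_r$ here, and take $M=\bar E_r$ in (c). We obtain isomorphisms of bimodules
$$E_r\ \xleftarrow{\ 1\otimes\bar\epsilon\ }\ E_r\otimes_D\bar E_r\ \xrightarrow{\ \epsilon\otimes1\ }\ \bar E_r.$$
They are compatible with the maps to $D$, since both composites are $\epsilon\otimes\bar\epsilon$. Hence $E_r$ shares the two properties of $\bar E_r$ just stated. These are the remaining half of (b), and (d). ∎

This completes the proof of Theorem 1.

## 6. Two extensions

**Arbitrary coefficients.** The bimodules $E_r$ were constructed over $L$, and no special property of $\mathcal K$ was used. So Theorem 1 holds, with the same definitions and proof, for every presentably symmetric monoidal stable $\infty$-category $\mathcal V$ that receives a colimit-preserving symmetric monoidal functor from $\mathcal S$. This includes modules over any commutative analytic ring over $L_\square$.

**Finite radius.** In Steps 3 and 4, replace $\infty$ by $r$ and take all indices $h,s,k$ less than $r$. The same argument gives an equivalence
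$$\varprojlim_{h<r}\operatorname{Mod}(D_h)\xrightarrow{\ \sim\ }\mathcal R_r,\qquad V\mapsto\Gamma_r\big(\varprojlim_{h<r}V_h\big).$$
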